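\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The full spectrum of growth-fragmentation semigroups]{On the full spectrum of growth-fragmentation semigroups with power-law rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We describe the spectrum beyond the spectral gap for growth-fragmentation semigroups in moment spaces, with growth rate $r(x)=x^\beta$, $0\le\beta<1$, fragmentation rate $a(x)=x^\gamma$, $\gamma>0$, and a general homogeneous kernel, possibly singular. Under an explicit non-resonance condition, the number of eigenvalues of modulus at most $R$ is asymptotic to $\frac1\pi\int_0^\infty (R-a)_+\,dx/r$, whatever the kernel, and almost all of them follow two explicit rays. The condition cannot be dropped, since in a resonant case there are only two eigenvalues. In the non-resonant case the root vectors are complete if $\gamma+\beta>1$, and the moments of compactly supported solutions are then the sums of their eigenmode expansions. The root vectors are never complete if $\gamma+\beta<1$. The proofs use a characteristic function, a recurrence for Mellin transforms and potential theory.
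\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Notation and general assumptions}
We study the non-dominant spectrum of the $C_0$-semigroup $(V(t))_{t\ge0}$ associated with
\begin{equation}\label{GF}
\partial_t u(x,t)+\partial_x[r(x)u(x,t)]+a(x)u(x,t)=\int_0^1 a\Big(\frac xz\Big)u\Big(\frac xz,t\Big)\frac{\wp(dz)}{z}
\end{equation}
and the boundary condition $\lim_{x\to0}r(x)u(x,t)=0$, in the spaces
\[
X_{0,\alpha}=L^1(\mathbb R_+;(1+x)^\alpha dx)\qquad(\alpha>1).
\]
Here $u$ is the density of particles of size $x$. They grow at speed $r$ and break at rate $a$, where
\[
r(x)=x^\beta,\qquad a(x)=x^\gamma\qquad(0\le\beta<1,\ \gamma>0).
\]
The relative sizes of the fragments are distributed according to a finite positive measure $\wp$ on $(0,1)$. If $\wp$ has a density $h$, the fragmentation kernel is $b(x,y)=y^{-1}h(x/y)$. We put
\[
\wp_p=\int_0^1z^p\,\wp(dz),\qquad \underline p=\inf\{p\in\mathbb R;\ \wp_p<+\infty\}
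\]
and assume throughout that
\begin{equation}\label{kernel}
\wp_1=1,\qquad -\infty\le\underline p<0,\qquad \wp([1-\varepsilon,1))\le C\varepsilon\quad(0<\varepsilon<1).
\end{equation}
The first condition is conservation of mass. The other two hold, for instance, if $\wp$ has a bounded density or consists of finitely many atoms. Several results also need the \emph{non-resonance condition}
\begin{equation}\label{NR}
\frac{1-\underline p}{\gamma}\notin\{1,2,3,\dots\},
\end{equation}
which is satisfied in particular when $\underline p=-\infty$.

The generator is $A=T+B$, where $Tu=-(ru)'-au$ and $Bu$ is the right-hand side of \eqref{GF}. Mokhtar-Kharroubi and Banasiak \cite{MB} proved, for much more general coefficients, that $A$ has a compact resolvent. They deduced from this a spectral gap and asynchronous exponential growth. So the spectrum is discrete and its first point is understood. The other points govern the transient behaviour, and it is natural to ask how many there are, where they lie, and whether their modes describe the solutions.

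The dominant eigenvalue has been studied by many methods: the Krein--Rutman theorem \cite{DG}, relative entropy \cite{MMP}, semigroup splittings \cite{MS,BG}, Harris's theorem \cite{CGY} and Markov processes \cite{BW,VW}. Much less is known about the remaining spectrum. On a bounded interval of sizes there is a characteristic equation for it \cite{DHT,He}. Mischler and Scher \cite{MS} bound the number of eigenvalues in a half-plane from above. The closest results to ours concern two explicitly solvable situations. For constant rates and equal mitosis, Gabriel, van Brunt, Wake and Zaidi \cite{GBWZ} determine the spectrum to the right of its first accumulation point. For the generalized Laguerre semigroups, which are related to the linear growth rate $\beta=1$, Patie and Savov \cite{PS} obtain expansions in explicit eigenfunctions. For $\beta<1$ and $\gamma>0$, outside solvable examples, we know of no result giving even a second eigenvalue.

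\subsection{Main results}
\subsubsection{Distribution of the eigenvalues}
Let $N(R)$ be the number of eigenvalues of $A$ in $\{|\lambda|\le R\}$, counted with algebraic multiplicity. Let
\[
\rho=1+\frac{1-\beta}{\gamma},\qquad \theta_0=\pi-\frac{\pi}{2\rho},
\]
\[
W(R)=\int_0^\infty\big(R-a(x)\big)_+\frac{dx}{r(x)}=\frac{\gamma R^\rho}{(1-\beta)(1-\beta+\gamma)}.
\]

\begin{theorem}\label{T1}
{\rm(i)} The eigenvalues of $A$, with their algebraic multiplicities, are the zeros of an entire function that does not depend on $\alpha$. They are geometrically simple. If $\theta<\theta_0$, only finitely many of them satisfy $|\arg\lambda|\le\theta$.

{\rm(ii)} If \eqref{NR} holds, then
\begin{equation}\label{Weyl}
N(R)\sim\frac1\pi W(R)\qquad(R\to+\infty).
\end{equation}
Moreover, for small $\varepsilon>0$, each of the two sectors $|\arg\lambda\mp\theta_0|<\varepsilon$ contains asymptotically one half of these eigenvalues.

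{\rm(iii)} If \eqref{NR} fails, then either the spectrum is finite, or {\rm(ii)} holds with $W$ replaced by $c_*W$ for some $c_*\in(0,1]$.
\end{theorem}

Neither the constant in \eqref{Weyl} nor the rays depend on the kernel. Yet the eigenvalues owe their existence to the kernel, because $T$ has empty spectrum. Condition \eqref{NR} cannot be omitted: for $r=1$, $a=x$ and $\wp=2\,dz$ the spectrum is $\{-1,1\}$, see Appendix \ref{App}.

\subsubsection{Completeness and expansions}
We say that the root vectors of $A$ are \emph{complete} if the spaces $\ker(\lambda-A)^n$ span a dense subspace of $X_{0,\alpha}$. We write $\Pi_\lambda$ for the spectral projection of an eigenvalue $\lambda$.

\begin{theorem}\label{T2}
{\rm(i)} If $\gamma+\beta>1$ and \eqref{NR} holds, the root vectors of $A$ are complete.

{\rm(ii)} If $\gamma+\beta<1$, they are not complete, whatever the kernel.
\end{theorem}

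\begin{theorem}\label{T3}
Let $\gamma+\beta>1$ and let \eqref{NR} hold. There are radii $R_k\to+\infty$ such that, for all $f\in X_{0,\alpha}$ with bounded support, $0\le p\le\alpha$ and $t>0$,
\[
\int_0^\infty x^p\,V(t)f\,dx=\lim_{k\to\infty}\sum_{|\lambda|<R_k}\int_0^\infty x^p\,V(t)\Pi_\lambda f\,dx.
\]
\end{theorem}

This applies in particular to the total number and the total mass. For all exponents, we also have:

\begin{corollary}\label{Cor}
Let \eqref{NR} hold and let $0\ne f\in X_{0,\alpha}$ have bounded support. The eigenvalues with $|\lambda|\le R$ and $\Pi_\lambda f=0$ have total multiplicity $O(R)=o(N(R))$. In other words, $f$ excites almost all the modes.
\end{corollary}

The table collects these results and shows what we leave open.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
&$\gamma+\beta<1$&$\gamma+\beta=1$&$\gamma+\beta>1$\\\hline
\eqref{NR} holds&law \eqref{Weyl}&law \eqref{Weyl}&law \eqref{Weyl}\\
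&not complete&completeness open&complete\\\hline
\eqref{NR} fails&not complete&finite spectrum occurs&completeness open\\\hline
\end{tabular}
\end{center}

Section \ref{S3} constructs the characteristic function $\Delta$ by separating slowly and rapidly growing solutions, in the manner of an Evans function. It is estimated by the complex scaling familiar from anharmonic oscillators \cite{Si}. The main difficulty is a lower bound for $\Delta$. Positivity does not provide one, and the example above shows that complete cancellation can occur. In Section \ref{S4} we prove that cancellation forces a resonance. Mellin transforms are a standard tool for homogeneous kernels, see e.g.\ \cite{DE}, but here they are applied to all the terms of a perturbation series at once. The proof of completeness follows Keldysh's scheme of applying the Phragm\'en--Lindel\"of principle to an entire resolvent; see \cite{AH,Tu} for its use with complex Schr\"odinger operators.

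\section{Preliminary results}
\subsection{Reduction to unit growth rate}
Put $\gamma'=\gamma/(1-\beta)$, $k=(1-\beta)^{-1/(\gamma'+1)}$ and $c_0=k(1-\beta)$. In the variable $y=kx^{1-\beta}$ the growth rate is $c_0$, the fragmentation rate is $c_0y^{\gamma'}$, and the kernel is the image of $\wp$ under $z\mapsto z^{1-\beta}$. The exponents $1,\alpha,\underline p$ are divided by $1-\beta$. Dividing the generator by $c_0$ does not affect our statements. We may therefore assume from now on that
\[
r=1,\qquad a(x)=x^\gamma,\qquad \rho=1+1/\gamma,\qquad W(R)=R^\rho/\rho,
\]
with $\wp_1=1$ and $\alpha>1$ replaced by
\begin{equation}\label{pstar}
\wp_{p_*}=1\quad\text{for some } p_*\in[0,\alpha).
\end{equation}
Condition \eqref{NR} now says that $\underline p=-\infty$, or $\wp_{\underline p+j\gamma}\ne1$ for all integers $j\ge1$. The inequality $\gamma+\beta>1$ becomes $\rho<2$. We write $X=X_{0,\alpha}$.

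The letters $c,C,K$ denote positive constants that depend on $\gamma,\wp,\alpha$ and on exponents fixed along the way. By \eqref{kernel},
\begin{equation}\label{layer}
\int\chi(1-z)\,\wp(dz)\le C\int_0^1\chi(y)\,dy\quad\text{for every nonincreasing }\chi\ge0.
\end{equation}
Thus $\int e^{-t(1-z)}\wp(dz)\le C/t$, $\int(1-z)e^{-t(1-z)}\wp(dz)\le C/t^2$ and $\wp_t\le C/t$ for $t>0$. We often combine this with $1-z^p\ge\min(1,p)(1-z)$.

\subsection{The generator and its adjoint}
By \cite[Section 3]{MB}, $A$ generates a positive $C_0$-semigroup and has a compact resolvent, and
\[
D(A)=\{u\in X;\ u',\,au\in X,\ u(0)=0\}.
\]
That paper considers kernels with a density. The proofs of these facts use only that $\int(1+zy)^\alpha\wp(dz)/(1+y)^\alpha$ is bounded and tends to $\wp_\alpha<1$ as $y\to\infty$, so they apply to measures. We fix $\omega>0$ larger than the type of the semigroup.

The dual $X^*$ consists of the functions $f$ with $f/(1+x)^\alpha\in L^\infty$. Put
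\[
Pf(x)=\int f(zx)\,\wp(dz),\qquad \mathcal Lf=f'-af+aPf.
\]
Testing against $C_c^\infty(0,\infty)$ in one direction, and integrating by parts in the other, shows that $A^*$ is the restriction of $\mathcal L$ to the locally Lipschitz functions $f$ on $[0,\infty)$ with $f,\mathcal Lf\in X^*$.

\subsection{A pointwise estimate}
We introduce a complex parameter $\kappa$ and set
\[
I(x)=\frac{x^{\gamma+1}}{\gamma+1},\qquad S(x)=\lambda x+\kappa I(x).
\]
Consider the equation, understood almost everywhere,
\begin{equation}\label{E}
f'=S'f-\kappa aPf-g.
\end{equation}
For $\kappa=1$ it reads $(\lambda-\mathcal L)f=g$. It is of Volterra type, so $f(0)$ determines a unique solution, which is entire in $(\lambda,\kappa)$. Let $\phi(x;\lambda,\kappa)$ be the solution with $g=0$ and $f(0)=1$, and let $\phi_\lambda=\phi(\cdot;\lambda,1)$. By uniqueness,
\begin{equation}\label{scale}
\phi(tx;\lambda,\kappa)=\phi(x;t\lambda,t^{\gamma+1}\kappa)\qquad(t>0).
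\end{equation}
Iterating the Duhamel formula gives a comparison principle: $|f|\le\bar f$ whenever $\bar f(0)\ge|f(0)|$ and $\bar f'\ge(\Re S')\bar f+|\kappa|aP\bar f+|g|$.

\begin{lemma}\label{crude}
If $|\kappa|\le2$, $|f(0)|\le1$ and $|g|\le(1+x)^\alpha$, the solution of \eqref{E} satisfies
\[
|f(x)|\le C\exp\Big(\int_0^x(\Re S')_+ +Cx^{(\gamma+1)/2}\Big).
\]
\end{lemma}
\begin{proof}
Let $f_0=\exp(\int_0^x(\Re S')_++Kx^{(\gamma+1)/2})$. By \eqref{layer},
\[
2aPf_0\le CK^{-1}x^{(\gamma-1)/2}f_0.
\]
Hence $f_0'\ge(\Re S')f_0+2aPf_0$ if $K$ is large. Take $\bar f=(1+\int_0^x|g|)f_0$.
\end{proof}

\section{The characteristic function}\label{S3}
\subsection{Fast and slow solutions}
Let $0<\delta\le1$, $R\ge0$ and $q(x)=\delta a(x)-R$. In this subsection we assume
\begin{equation}\label{par}
\Re\lambda\ge-R,\qquad \Re\kappa\ge\delta,\qquad|\kappa|\le2,
\end{equation}
so that $\Re S'\ge q$. A point $x_1$ is called \emph{admissible} if
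\begin{equation}\label{adm}
q(x_1)>0,\qquad a(x_1)\le\varepsilon_0\,x_1q(x_1)^2.
\end{equation}
Here $\varepsilon_0$ is a small constant, independent of $\delta$ and $R$, fixed by the next two proofs. The function $a/q$ is nonincreasing where $q>0$, so every $x\ge x_1$ is admissible as well. Also $\delta^2x_1a(x_1)\ge1/\varepsilon_0$. It follows that $x_1\ge2$, and that $R$, $1/\delta$ and $1/q(x_1)$ are at most $x_1^C$.

We shall normalize by the entire function
\[
\Omega(\zeta)=\int\frac{1-e^{-(1-z^{\gamma+1})\zeta}}{1-z^{\gamma+1}}\,\wp(dz).
\]
By \eqref{layer}, $|\Omega(\zeta)|\le C\log(2+|\zeta|)$ for $\Re\zeta\ge0$.

\begin{lemma}\label{fast}
Let $x_1$ be admissible. Let $\Phi$ vanish on $[0,x_1)$ and solve \eqref{E} with $g=0$ on $[x_1,\infty)$, with $\Phi(x_1)=1$. Then, for $x\ge x_1$,
\[
\Phi(x)=\exp\Big(S(x)-S(x_1)+\int_{x_1}^x\ell\Big),\qquad|\ell|\le C\frac a{xq}\le\frac q4.
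\]
The limit $\Theta=\lim_{x\to\infty}\big(\Omega(\kappa I(x))+\int_{x_1}^x\ell\big)$ exists, locally uniformly in the parameters, and
\[
|\Theta|\le C\delta^{-1}\log(x_1+|\lambda|).
\]
If $R=0$, the same is true when, instead of vanishing, $\Phi$ satisfies $|\Phi(y)|\le2\exp(-\int_y^{x_1}q)$ for $y<x_1$.
\end{lemma}
\begin{proof}
We have $\int_y^xq\ge c(x-y)q(x)$ whenever $y\le x$ and $q(y)\ge0$. Suppose that, for $x$ in an interval starting at $x_1$,
\begin{equation}\label{cone}
|\Phi(y)|\le4|\Phi(x)|\exp\Big(-\frac12\int_y^xq\Big)\qquad(0\le y\le x).
\end{equation}
By \eqref{layer}, the function $\ell=-\kappa aP\Phi/\Phi$ then satisfies
\[
|\ell|\le Ca/(xq)\le C\varepsilon_0q\le q/4
\]
on that interval. This gives \eqref{cone} with $2$ in place of $4$. By continuity, \eqref{cone} holds for all $x\ge x_1$.

Let $x_2$ be the least number with $x_2\ge2x_1$ and $\delta a(x_2/2)\ge4(R+|\lambda|)$. On $[x_2/2,\infty)$ we have $q\ge3\delta a/4$, $|\ell|\le C/(\delta x)$ and $|\lambda+\ell|\le\delta a/2$. Now
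\[
\ell(x)+\frac d{dx}\Omega(\kappa I(x))=\kappa a(x)\int\Big[e^{-\kappa(I(x)-I(zx))}-\frac{\Phi(zx)}{\Phi(x)}\Big]\wp(dz).
\]
Let $x\ge x_2$. For $z<1/2$ the bracket is $O(e^{-c\delta I(x)})$, by \eqref{cone}. For $z\ge1/2$, the inequality $|e^y-1|\le|y|e^{|y|}$ bounds it by
\[
(1-z)\big(|\lambda|x+C/\delta\big)e^{-\delta(1-z)I(x)/2}.
\]
So the whole expression is at most $Ca(|\lambda|x+1/\delta)(\delta I)^{-2}$ in modulus, and its integral over $(x_2,\infty)$ is at most $C/\delta$. Finally, $|\Omega(\kappa I(x_2))|\le C\log x_2$ and
\[
\int_{x_1}^{x_2}|\ell|\le C\delta^{-1}\log\big(q(x_2)/q(x_1)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{slow}
Let $x_1$ be admissible. Let $f$ be a function on $[0,x_1)$ with $|f|\le M$, and let $|g|\le M(1+x)^\alpha$. Then $f$ has a unique extension $\psi$ of polynomial growth that solves \eqref{E} on $[x_1,\infty)$. The extension may jump at $x_1$. It is holomorphic in the parameters if $f$ is, and
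\begin{equation}\label{psi}
|\psi(x)|\le Mx_1^C\big(q(x)/q(x_1)\big)^{C/\delta}\qquad(x\ge x_1).
\end{equation}
If $\kappa=\delta=1$ and $g=0$, then $\|\psi\|_{X^*}\le Mx_1^C$.
\end{lemma}
\begin{proof}
Two extensions differ by a multiple of $\Phi$, which grows faster than any power. This proves uniqueness. For existence, we solve
\begin{equation}\label{fix}
\psi(x)=\int_x^\infty e^{S(x)-S(y)}(\kappa aP\psi+g)(y)\,dy\qquad(x\ge x_1).
\end{equation}
Let $\varrho=(q/q(x_1))^{K/\delta}$ on $[x_1,\infty)$ and $\varrho=0$ on $[0,x_1)$. Since $q(zy)=q(y)-\delta(1-z^\gamma)a(y)$, we have
\[
\varrho(zy)\le\varrho(y)e^{-K(1-z^\gamma)a(y)/q(y)},
\]
and so $2aP\varrho\le CK^{-1}q\varrho$. Choose $K\ge\alpha/\gamma$ so large that this is at most $q\varrho/4$. Then choose $\varepsilon_0$ so small that $\varrho'/\varrho=K\gamma a/(xq)\le q/2$. It follows that
\[
\int_x^\infty e^{-\int_x^yq}q(y)\varrho(y)\,dy\le2\varrho(x).
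\]
Thus \eqref{fix} is a contraction of ratio $1/2$ for the norm $\sup_{x\ge x_1}|\psi|/\varrho$. The given functions $f$ and $g$ contribute at most $Mx_1^Cq\varrho$ to $|\kappa aP\psi+g|$. This yields \eqref{psi}, and the Neumann series shows holomorphy.

For the last assertion, extend $\psi$ again from $x_2=K'x_1$, now with the weight $x^\alpha$. The contraction ratio is at most $\wp_\alpha\sup_{x\ge x_2}a/(q-\alpha/x)$, which is less than $(1+\wp_\alpha)/2$ for a large constant $K'$. By uniqueness the new extension is $\psi$.
\end{proof}

\subsection{Construction of the characteristic function}
Let $f$ solve \eqref{E} on $[0,\infty)$, with $|f(0)|\le1$, $|g|\le(1+x)^\alpha$, $\Re\kappa>0$ and $|\kappa|\le2$. Choose $\delta,R$ satisfying \eqref{par} and an admissible $x_1$. Let $\psi$ be the extension of $f|_{[0,x_1)}$ given by Lemma \ref{slow}. Then
\begin{equation}\label{split}
f=\psi+J\Phi,\qquad J=f(x_1)-\psi(x_1).
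\end{equation}
Hence the limit
\begin{equation}\label{Deltaf}
\Delta_f:=\lim_{x\to\infty}e^{-S(x)+\Omega(\kappa I(x))}f(x)=Je^{\Theta-S(x_1)}
\end{equation}
exists, locally uniformly in the parameters. It vanishes if and only if $f$ has polynomial growth. Lemma \ref{fast} also gives
\begin{equation}\label{JPhi}
|J\Phi(x)|\le|\Delta_f\,e^{S(x)}|\,\Big((x_1+|\lambda|)\frac{q(x)}{q(x_1)}\Big)^{C/\delta}\qquad(x\ge x_1).
\end{equation}

For $f=\phi$ we denote the limit by $\Delta(\lambda,\kappa)$. The \emph{characteristic function} is the entire function $\Delta(\lambda)=\Delta(\lambda,1)$. It is real on the real axis. By \eqref{scale} and analytic continuation from $\kappa>0$,
\begin{equation}\label{rot}
\Delta(\lambda,\kappa)=\Delta\big(\lambda\kappa^{-1/(\gamma+1)}\big).
\end{equation}

\begin{proposition}\label{spec}
The eigenvalues of $A$ are the zeros of $\Delta$, and $\Delta\not\equiv0$. If $\lambda$ is a zero of order $k$, it is geometrically simple and of algebraic multiplicity $k$. The root space of $A^*$ is then spanned by $\partial_\lambda^j\phi_\lambda$, $0\le j<k$.
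\end{proposition}
\begin{proof}
Since the resolvent is compact, $A$ and $A^*$ have the same eigenvalues and multiplicities. The solutions of $(\mathcal L-\lambda)^nf=0$ are spanned by $\partial^j_\lambda\phi_\lambda$, $j<n$, and $(\mathcal L-\lambda)\partial^j_\lambda\phi_\lambda=j\partial_\lambda^{j-1}\phi_\lambda$. Use \eqref{split} near $\lambda$, with $\kappa=\delta=1$. By Lemma \ref{slow} and Cauchy's inequalities, all $\lambda$-derivatives of $\psi$ lie in $X^*$. By \eqref{Deltaf}, $J$ and $\Delta$ vanish to the same order $k$. So $\partial_\lambda^j\phi_\lambda\in X^*$ for $j<k$, while $\partial_\lambda^k\phi_\lambda=\partial_\lambda^k\psi+J^{(k)}\Phi\notin X^*$. Finally, $\Delta\not\equiv0$ because the resolvent set is not empty.
\end{proof}

\subsection{Estimates in sectors}
\begin{lemma}\label{upper}
Let $|\kappa|=1$, $\delta=\Re\kappa>0$ and $R=\max(0,-\Re\lambda)$. For $f$ as above,
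\begin{equation}\label{U}
\log|\Delta_f|\le\frac\delta\rho\Big(\frac R\delta\Big)^\rho+C\Big(\frac R\delta\Big)^{\rho/2}+\frac C\delta\log\frac{2+|\lambda|}\delta.
\end{equation}
\end{lemma}
\begin{proof}
The point $x_1$ defined by $a(x_1)=\max\{2R/\delta,(4/(\varepsilon_0\delta^2))^{1/\rho}\}$ is admissible, and $x_1^{(\gamma+1)/2}\le C(R/\delta)^{\rho/2}+C/\delta$. Estimate $J$ by Lemmas \ref{crude} and \ref{slow}, and insert the result in \eqref{Deltaf}. It remains to note that
\[
\int_0^{x_1}(\Re S')_+-\Re S(x_1)\le\int_0^\infty(R-\delta a)_+=\frac\delta\rho\Big(\frac R\delta\Big)^\rho.\qedhere
\]
\end{proof}

From now on we fix $\nu\in(1/2,1)$. When $\rho<2$ we also require $\nu\rho<1$.

\begin{lemma}\label{sector}
{\rm(i)} $\log|\Delta(\mu)|\le C(1+|\mu|^{\nu\rho})$ for $|\arg\mu|\le\theta_0$.

{\rm(ii)} If $\theta<\theta_0$, then $\big|\log|\Delta(\mu)|\big|\le C_\theta\log|\mu|$ for large $\mu$ with $|\arg\mu|\le\theta$.
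\end{lemma}
\begin{proof}
By symmetry we may assume $\arg\mu\ge0$. Note that $\theta_0=\frac\pi2+\frac\pi{2(\gamma+1)}$. For small $\vartheta>0$ put
\[
\kappa=e^{-i(\pi/2-\vartheta)},\qquad\lambda=\mu\kappa^{1/(\gamma+1)},\qquad\delta=\sin\vartheta.
\]
Then $\Delta(\mu)=\Delta(\lambda,\kappa)$ by \eqref{rot}.

(i) We have $-\pi/2\le\arg\lambda\le\pi/2+\vartheta$, so $R\le\delta|\mu|$. For large $\mu$, take $\delta=|\mu|^{-\rho/2}$ in \eqref{U}. This gives the bound $C|\mu|^{\rho/2}\log|\mu|$.

(ii) Fix $\vartheta$ so small that $\Re\lambda\ge0$, and fix $x_1$ admissible for $R=0$. The function $Y=e^{-S}\phi$ solves
\[
Y(x)=1-\kappa\int\wp(dz)\int_0^xe^{-\lambda(1-z)y}\,a(y)e^{-\kappa(I(y)-I(zy))}Y(zy)\,dy.
\]
It is therefore bounded and Lipschitz on $[0,x_1]$, uniformly in $\lambda$. An integration by parts shows that the inner integral is $O(\min\{1,1/(|\lambda|(1-z))\})$. So $Y\to1$ uniformly on $[0,x_1]$ as $|\lambda|\to\infty$. The last assertion of Lemma \ref{fast} then applies to $\phi/\phi(x_1)$. It gives $\Delta(\lambda,\kappa)=Y(x_1)e^\Theta$ with $\Theta=O(\log|\lambda|)$.
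\end{proof}

Proposition \ref{spec} and Lemma \ref{sector}(ii) prove Theorem \ref{T1}(i).

The remaining sector $|\arg(-\lambda)|\le\pi/(2\rho)$ will be called \emph{critical}. The map $\Lambda=(-\lambda)^\rho$ sends it onto the right half-plane. Put
\[
F(\Lambda)=\Delta(-\Lambda^{1/\rho}),\qquad\sigma=\limsup_{t\to+\infty}t^{-1}\log|F(t)|.
\]
By \eqref{U} with $\kappa=1$, $F$ is of exponential type and $\sigma\le1/\rho$. By Lemma \ref{sector}(i), $Fe^{-K(1+\Lambda)^\nu}$ is bounded by $1$ on the imaginary axis for large $K$. The Phragm\'en--Lindel\"of theorem \cite[Lecture 6]{Le} shows that $\sigma>-\infty$ and that
\begin{equation}\label{defU}
U(\Lambda):=\sigma\Re\Lambda+K\Re(1+\Lambda)^\nu-\log|F(\Lambda)|\ge0\qquad(\Re\Lambda>0).
\end{equation}
The function $U$ is superharmonic.

\section{A lower bound for the characteristic function}\label{S4}
\begin{proposition}\label{key}
Let \eqref{NR} hold. There is a sequence $\Lambda_k\to\infty$ with $|\arg\Lambda_k|\le\pi/4$ and
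\[
\log|F(\Lambda_k)|\ge\rho^{-1}\Re\Lambda_k-|\Lambda_k|^\nu.
\]
Consequently $\sigma=1/\rho$ and $U(\Lambda_k)\le C|\Lambda_k|^\nu$.
\end{proposition}

The second assertion follows from the first and \eqref{defU}. For the first we argue by contradiction, and assume in the rest of this section that
\begin{equation}\label{H}
\log|F(\Lambda)|\le\rho^{-1}\Re\Lambda-|\Lambda|^\nu\quad\text{for all large $\Lambda$ with }|\arg\Lambda|\le\pi/4.
\end{equation}
We fix $d\in(1-\nu,1/2)$ and put $s_1=-\underline p\in(0,+\infty]$.

\subsection{A recurrence for Mellin transforms}
Write $\phi(x;-1,\kappa)=\sum_{n\ge0}\kappa^n\phi_n(x)$. Then $\phi_0=e^{-x}$ and
\[
\phi_n'+\phi_n=x^\gamma(\phi_{n-1}-P\phi_{n-1}),\qquad\phi_n(0)=0\qquad(n\ge1).
\]
Let $\chi_n=x^{-n\gamma}\phi_n$. Induction on $n$ gives
\begin{equation}\label{chi}
|\chi_n(x)|\le\frac{((1+\wp_0)x)^n}{n!},\qquad|\chi_n(x)|\le C_{n,s}(1+x)^{-s}\quad(0\le s<s_1).
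\end{equation}
For the second bound one uses $(1+zx)^{-s}\le z^{-s}(1+x)^{-s}$. Hence
\[
m_n(s)=\int_0^\infty\chi_n(x)x^{s-1}dx
\]
is holomorphic for $-n<\Re s<s_1$, and $m_0(s)=\Gamma(s)$. Multiply the equation for $\phi_n$ by $x^{s-n\gamma-1}$ and integrate by parts. For $n\ge1$ and $1-n<\Re s<s_1$, we obtain
\begin{equation}\label{rec}
m_n(s)+(n\gamma+1-s)\,m_n(s-1)=(1-\wp_{(n-1)\gamma-s})\,m_{n-1}(s).
\end{equation}

\subsection{Passing through the turning point}
The next lemma is the only place where \eqref{H} is used. That assumption keeps $\phi(\cdot;-R,\kappa)$ small slightly beyond the point where $a(x)=R$.

\begin{lemma}\label{turn}
There are $K$ and $\xi_0\ge1$ such that
\[
|\chi_n(\xi)|\le\xi^Ke^{-n\xi^{-d}/2}\qquad(n\ge0,\ \xi\ge\xi_0).
\]
\end{lemma}
\begin{proof}
Let $\eta=\xi^{-d}$, $|\kappa|=1$ and $w=(1+\eta)\kappa$. Define $R$ and $\bar x$ by $R\bar x=\xi$ and $a(\bar x)=(1+\eta)R$, so that $R^\rho\sim\xi$. By \eqref{scale},
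\[
\phi(\bar x;-R,\kappa)=\sum_n\chi_n(\xi)w^n.
\]
By Cauchy's inequalities, it suffices to bound the left-hand side by $R^C$, uniformly in $\kappa$.

Put $\delta=\max(\Re\kappa,1/2)$ and $q=\delta a-R$, so that $\Re S'\le q$. Let $x_1$ give equality in \eqref{adm}, and let $q_1=q(x_1)$. Then $a(x_1)\asymp R$ and $q_1\asymp R^{1-\rho/2}=o(R)$.

We first bound $\phi$ on $[0,x_1]$. There, put $D=2q_1-q$ and $\bar f=D^{-K'}$. Since $D(zx)=D(x)+\delta(1-z^\gamma)a(x)$, inequality \eqref{layer} gives $aP\bar f\le D\bar f/2$ for large $K'$. We claim that, for large $K'$,
\[
\bar f'/\bar f=K'\delta\gamma a/(xD)\ge q+D/2=q_1+q/2.
\]
Where $q\le-2q_1$ this is clear. Where $-2q_1\le q\le q_1$, we have $a/x\asymp\varepsilon_0q_1^2$ and $D\le4q_1$, which proves the claim. By comparison, $|\phi|\le\bar f/\bar f(0)\le R^C$ on $[0,x_1]$. This settles the case $\bar x\le x_1$.

Suppose that $\bar x>x_1$. Then $\delta(1+\eta)>1$, so $\delta=\Re\kappa$, $\Re w>1$ and $|w-1|^2\le3\eta$. Condition \eqref{par} holds. By \eqref{split}, \eqref{psi} and \eqref{JPhi},
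\[
|\phi(\bar x;-R,\kappa)|\le R^C\big(1+|\Delta(-R,\kappa)e^{S(\bar x)}|\big).
\]
By \eqref{rot}, $\Delta(-R,\kappa)=F(\Lambda)$ with $\Lambda=\xi w^{-1/\gamma}$. Moreover,
\[
\frac\Lambda\rho+S(\bar x)=\xi\Big(\frac{\gamma w^{-1/\gamma}+w}{\gamma+1}-1\Big)=O(\xi|w-1|^2)=O(\xi^{1-d}).
\]
Since $1-d<\nu$, assumption \eqref{H} gives $|F(\Lambda)e^{S(\bar x)}|\le1$ for large $\xi$.
\end{proof}

Use the first bound in \eqref{chi} on $(0,\xi_0)$ and Lemma \ref{turn} on $(\xi_0,\infty)$. If $\Re s=-\tau$, $\tau\ge K+2$, $n\ge\tau+1$ and $p=(\tau-K)/d$, this yields
\begin{equation}\label{B}
|m_n(s)|\le\frac{C^n}{n!}+\frac{\Gamma(p)}d\Big(\frac n2\Big)^{-p}\le e^{C\tau\log\tau}\,n^{-(\tau-K)/d}.
\end{equation}
We now propagate this decay to the right.

\begin{lemma}\label{back}
As $n\to\infty$, $m_n(s)$ decays faster than every power of $n$, locally uniformly in $\Re s<s_1$. Furthermore,
\begin{equation}\label{star}
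m_n(s)=\sum_{l>n}(l\gamma+1-s)\,m_l(s-1)\prod_{j=n}^{l-1}(1-\wp_{j\gamma-s})^{-1}
\end{equation}
whenever $-n<\Re s<s_1$ and none of the denominators vanishes.
\end{lemma}
\begin{proof}
Let $s$ range over a bounded set, and let $n_0$ be large. Since $\wp_p\le C/p$, the products $Q_n(s)=\prod_{j=n_0}^{n-1}(1-\wp_{j\gamma-s})$ satisfy
\[
|Q_l/Q_n|^{\pm1}\le C(l/n)^{C_1}\qquad(l\ge n\ge n_0),
\]
with $C_1$ independent of the bounded set.

Suppose that $m_n(s)=O(n^{-p})$ locally uniformly in $\Re s<s_0$, with $p>C_1+2$. Let $\mathcal O$ be a bounded domain, relatively compact in $\{\Re s<\min(s_0+1,s_1)\}$, which meets $\{\Re s<s_0\}$. By \eqref{rec}, on $\mathcal O$,
\[
\frac{m_n}{Q_n}-\frac{m_{n-1}}{Q_{n-1}}=-\frac{(n\gamma+1-s)m_n(s-1)}{Q_n}=O(n^{1-p+C_1}).
\]
So $m_n/Q_n$ converges uniformly to a holomorphic function. The limit vanishes where $\Re s<s_0$, hence on all of $\mathcal O$. Summing the increments gives \eqref{star} for large $n$, and thus $m_n(s)=O(n^{2-p})$ on $\mathcal O$.

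Each unit step to the right therefore costs two powers of $n$. By \eqref{B} we may start from $s_0=-\tau$ with $p=(\tau-K)/d$. Reaching a given bounded set takes $\tau+O(1)$ steps. Since $1/d>2$, the remaining exponent tends to infinity with $\tau$. This proves the decay. Formula \eqref{star} for the smaller values of $n$ follows from \eqref{rec}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\mbox{}

\emph{Case $s_1<+\infty$.} For large $n$, the right-hand side of \eqref{star} is holomorphic near $s=s_1$, because it involves only $m_l(s-1)$. So $m_n$ continues holomorphically to a neighbourhood of $s_1$. For $j\ge1$, the function $1-\wp_{j\gamma-s}$ is holomorphic near $s_1$, and it does not vanish at $s_1$ by \eqref{NR}. Using \eqref{rec} repeatedly, we continue $m_{n-1},\dots,m_1$ in the same way. For $n=1$, \eqref{rec} reads
\[
(1-\wp_{-s})\Gamma(s)=m_1(s)+(\gamma+1-s)m_1(s-1).
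\]
So $\wp_{-s}$ continues holomorphically to a neighbourhood of $s_1$. This contradicts Landau's theorem: the Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Chapter II, \S5]{Wi}.

\emph{Case $s_1=+\infty$.} Fix an integer $C_0$ with $(C_0-1)/d>2C_0$. Let $k$ be a large integer and $n=C_0k$. Only $O(k)$ of the numbers $j\gamma+i-p_*$, with integers $j\ge0$ and $0\le i\le n$, lie in $[k-1,k+2]$. We can therefore choose $s\in[k,k+1]$ with
\begin{equation}\label{dio}
|j\gamma+i-s-p_*|\ge c/k\quad\text{for all these }i,j.
\end{equation}
Apply \eqref{star} $n$ times, starting from $m_0(s)$. With $p_j=j\gamma-s+\#\{i;\ l_i\le j\}$, we get
\begin{equation}\label{paths}
\Gamma(s)=\sum_{1\le l_1<\dots<l_n}m_{l_n}(s-n)\prod_{i=1}^n(l_i\gamma+i-s)\prod_{j=0}^{l_n-1}(1-\wp_{p_j})^{-1}.
\end{equation}
The estimates below show that the sum converges absolutely.

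Consider the terms with $l_n=l$. There are at most $l^n$ of them, and the first product is at most $(Cl)^n$ in modulus. For the second product, note that $p_0=-s$ and $\gamma\le p_{j+1}-p_j\le\gamma+1$. Fix $p_-<p_*<p_+$ with $\wp_{p_-}\ge2$, $\wp_{p_+}\le1/2$ and $p_+\ge1$.
\begin{itemize}
\item The factors with $p_j>p_+$ have product at most $Cl^C$, because $\wp_p\le C/p$.
\item Only boundedly many $p_j$ lie in $[p_-,p_+]$. By \eqref{dio}, each of these factors is at most $Ck$ in modulus.
\item The factors with $p_j<p_-$ are at most $1$ in modulus. For $j\le k/(2\gamma+2)$ we have $p_j\le-k/2$. Since $\wp_{-k/2}\ge ce^{ck}$, these factors have product at most $e^{-ck^2}$ in modulus.
\end{itemize}
Using \eqref{B} with $\tau=n-s$, we conclude that
\[
\Gamma(s)\le e^{-ck^2+Ck\log k}\sum_{l\ge n}l^{\,2n+C-(n-s-K)/d}.
\]
By the choice of $C_0$, the last sum is at most $1$ for large $k$. So the right-hand side tends to $0$, whereas $\Gamma(s)\ge1$. This contradiction completes the proof.\qed

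\section{Distribution of the eigenvalues}
We need a standard Harnack-type inequality.

\begin{lemma}\label{Harnack}
Let $\mu$ be area measure on a closed disc in $\{\Re\Lambda>0\}$, or length measure on a compact interval of $(0,\infty)$. If $U\ge0$ is superharmonic in $\{\Re\Lambda>0\}$, $L>0$ and $|\arg\Lambda_0|\le\pi/4$, then
\[
\int U(L\zeta)\,\mu(d\zeta)\le C_\mu\max\Big\{\frac L{|\Lambda_0|},\frac{|\Lambda_0|}L\Big\}\,U(\Lambda_0).
\]
\end{lemma}
\begin{proof}
By scaling, take $L=1$, and call the maximum $M$. The Green function
\[
G(\zeta,\Lambda_0)=\tfrac12\log\big(1+4\Re\zeta\Re\Lambda_0/|\zeta-\Lambda_0|^2\big)
\]
is at least $c/M$ on the support of $\mu$, and the potential $G\mu$ is bounded and continuous. So $G\mu\le C_\mu M\,G(\cdot,\Lambda_0)$ on the support, and hence everywhere by the maximum principle. If $U$ is a Green potential, integrate this against its Riesz measure. A general $U$ is an increasing limit of Green potentials.
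\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii) and (iii)]
Suppose first that $\sigma\le0$. By \eqref{defU} and Lemma \ref{sector}(i), $\Delta$ has order at most $\nu\rho$. Choose $\theta<\theta_0$ with $2(\pi-\theta)\nu\rho<\pi$. By Lemma \ref{sector}(ii), $\Delta$ is polynomially bounded for $|\arg\lambda|\le\theta$. By the Phragm\'en--Lindel\"of theorem, the same holds in the complementary sector. So $\Delta$ is a polynomial and the spectrum is finite.

Now let $\sigma>0$. Define $H(\lambda)=\sigma\Re(-\lambda)^\rho$ in the critical sector and $H=0$ elsewhere. We claim that
\begin{equation}\label{L1}
L^{-\rho}\log|\Delta(L\,\cdot)|\to H\quad\text{in }L^1_{\rm loc}(\mathbb C)\qquad(L\to+\infty).
\end{equation}
Outside the critical sector, the convergence is locally uniform by Lemma \ref{sector}(ii). Next, Lemma \ref{Harnack} gives, for every $t>0$,
\[
\limsup_{L\to\infty}\frac1L\int U(L\zeta)\,\mu(d\zeta)\le C_\mu\frac{U(t)}t.
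\]
By the definition of $\sigma$, $\liminf_{t\to\infty}U(t)/t=0$. So \eqref{L1} holds locally in the interior of the critical sector. The functions in \eqref{L1} are subharmonic, are locally uniformly bounded above, and do not tend to $-\infty$. Such a family is relatively compact in $L^1_{\rm loc}(\mathbb C)$ as $L\to\infty$, see \cite[Theorem 4.1.9]{Ho}. This proves \eqref{L1}.

Take Laplacians in \eqref{L1}, and let $\lambda_j$ be the zeros of $\Delta$. The measures $L^{-\rho}\sum_j\delta_{\lambda_j/L}$ converge vaguely to the Riesz measure of $H$. This measure is carried by the two rays $\lambda=te^{\pm i\theta_0}$, with density $\frac{\sigma\rho}{2\pi}t^{\rho-1}dt$ on each. Hence $N(R)\sim\sigma R^\rho/\pi$, and the eigenvalues are equally shared between the two rays. This proves (iii) with $c_*=\rho\sigma$. Under \eqref{NR}, Proposition \ref{key} gives $c_*=1$, which proves (ii).
\end{proof}

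\section{Completeness and expansions}
In this section $\kappa=1$ unless stated otherwise. Let $\|g\|_{X^*}\le1$, and let $v_\lambda$ be the solution of \eqref{E} with $v_\lambda(0)=0$. We write $\Delta_v(\lambda)$ for its limit \eqref{Deltaf}. For $\lambda$ in the resolvent set, $h_\lambda=(\lambda-A^*)^{-1}g$ solves \eqref{E} and has polynomial growth. Therefore
\begin{equation}\label{res}
h_\lambda=E(\lambda)\phi_\lambda+v_\lambda,\qquad E(\lambda):=h_\lambda(0)=-\frac{\Delta_v(\lambda)}{\Delta(\lambda)}.
\end{equation}
On bounded sets of $x$ we shall use two uniform bounds. For $\Re\lambda\le\omega$, $\phi_\lambda(x)$ and $v_\lambda(x)$ are bounded, by Lemma \ref{crude}. For $\Re\lambda\ge\omega$, $h_\lambda(x)$ is bounded, and it tends to $0$ as $\lambda\to+\infty$.

\subsection{Completeness}
\begin{proof}[Proof of Theorem \ref{T2}(i)]
Here $\rho<2$ and $\nu\rho<1$. Suppose that $g$ annihilates all root vectors of $A$. The principal parts of the resolvent of $A$ take their values in the root spaces, so $h_\lambda$ and $E$ are entire. By \eqref{U}, $\Delta$ and $\Delta_v$ have order at most $\rho$, and hence so has $E$. Increasing $K$ in \eqref{defU} if necessary, we also get from \eqref{U} and $\sigma=1/\rho$ that
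\[
\log^+|E(-t)|\le U(t^\rho)\qquad(t>0).
\]
Put $L=L_k=|\Lambda_k|^{1/\rho}$. Proposition \ref{key} and Lemma \ref{Harnack} give
\begin{equation}\label{dyadic}
\frac1{2^jL}\int_{2^jL}^{2^{j+1}L}\log^+|E(\omega-t)|\,dt\le C2^{\rho|j|}L^{\nu\rho}\qquad(j\in\mathbb Z).
\end{equation}
The shift by $\omega$ is harmless, as $E$ is bounded on bounded sets.

Consider the two quadrants $\{\Re\zeta<0,\ \pm\Im\zeta>0\}$. The function $E(\omega+\zeta)$ has order less than $2$ and is bounded on their vertical sides. So it is controlled by the Poisson integral:
\[
\log^+|E(\omega+\zeta)|\le C+\frac2\pi\int_0^\infty\frac{t\,|\Im\zeta^2|}{|\zeta^2-t^2|^2}\log^+|E(\omega-t)|\,dt.
\]
The area mean of this kernel over $L\le|\zeta|\le2L$ is at most $Ct^{-1}\min(t/L,L/t)^2$. By \eqref{dyadic}, the area mean of $\log^+|E(\omega+\zeta)|$ over that annulus is at most
\[
C\sum_{j\in\mathbb Z}2^{(\rho-2)|j|}L^{\nu\rho}=O(L^{\nu\rho}).
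\]
By subharmonicity, $\log^+|E|=O(L_k^{\nu\rho})=o(L_k)$ on the circles $|\lambda-\omega|=3L_k/2$.

In the left half of such a disc, the harmonic measure of the arc at a fixed point is $O(1/L_k)$. Since $E$ is bounded for $\Re\lambda\ge\omega$, it follows that $E$ is bounded in the whole plane. It tends to $0$ at $+\infty$, so $E\equiv0$. Then $h_\lambda(x)=v_\lambda(x)$ is a bounded entire function of $\lambda$ that tends to $0$ at $+\infty$. Hence $h_\lambda=0$ and $g=0$. The Hahn--Banach theorem concludes the proof.
\end{proof}

\subsection{Incompleteness}
\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Here $\rho>2$ and $\gamma<1$. Choose $\rho'$ and $\vartheta$ with
\[
\max\{2,\rho/2,\rho-2\}<\rho'<\rho,\qquad\frac\pi{2\rho'}<\vartheta<\min\Big\{\frac\pi4,\frac\pi{\rho'}\Big\}.
\]
In the sector $\Sigma=\{|\arg\lambda-3\pi/4|\le\vartheta\}$ we have $|\lambda|\asymp-\Re\lambda$. The function $\mathcal E(\lambda)=\exp\big((e^{-3\pi i/4}\lambda)^{\rho'}\big)$ has modulus $e^{-c|\lambda|^{\rho'}}$ on $\partial\Sigma$. Define
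\[
g(x)=\int_{\partial\Sigma}\mathcal E(\lambda)\phi_\lambda(x)\,d\lambda.
\]
This function is continuous. By Hankel's formula, $|g(0)|=2\pi/(\rho'\,\Gamma(1-1/\rho'))\ne0$. We show that $g\in X^*$ and that $g$ annihilates all root vectors.

Given $\mu\in\mathbb C$, take a large integer $k_0>|\mu|+1$. Let $\mathcal C$ be the boundary of $\Sigma\cap\{\Re\lambda\le-k_0\}$, and put
\[
\mathcal E_n(\lambda)=(\mu-\lambda)^{-n}\mathcal E(\lambda),\qquad g_n=\int_{\mathcal C}\mathcal E_n(\lambda)\phi_\lambda\,d\lambda.
\]
Then $g_0=g$ and $(\mu-\mathcal L)g_n=g_{n-1}$. If all the $g_n$ belong to $X^*$, then $g$ lies in the range of $(\mu-A^*)^n$ and so annihilates $\ker(\mu-A)^n$. It remains to prove that $g_n\in X^*$.

Since $\gamma<1$, the point $x_k=(k+1)^{1/\gamma}$ is admissible for $\delta=1$ and $R=k$, for all $k\ge k_0$. For $\Re\lambda\ge-k$, let $\psi^k_\lambda$ be the extension of $\phi_\lambda|_{[0,x_k)}$ given by Lemma \ref{slow}. Let $\mathcal C_k=\mathcal C\cap\{\Re\lambda\ge-k\}$ and
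\[
G_k=\int_{\mathcal C_k}\mathcal E_n\psi_\lambda^k\,d\lambda\in X^*.
\]
Then $G_k\to g_n$ pointwise. By Cauchy's theorem, with suitable orientations,
\[
G_{k+1}-G_k=\int_{\mathcal C_{k+1}\setminus\mathcal C_k}\mathcal E_n\psi_\lambda^{k+1}d\lambda+\int_{\Sigma\cap\{\Re\lambda=-k\}}\mathcal E_n(\psi_\lambda^{k+1}-\psi_\lambda^k)\,d\lambda.
\]

In the first integral, Lemmas \ref{crude} and \ref{slow} give
\[
\|\psi_\lambda^{k+1}\|_{X^*}\le\exp(Ck^{\rho-2}+Ck^{\rho/2}).
\]
So that integral has norm at most $Ce^{-ck^{\rho'}}$.

In the second integral, $\psi_\lambda^{k+1}-\psi_\lambda^k$ coincides on $[0,x_{k+1})$ with the term $J\Phi$ of \eqref{split} taken at $x_k$. Beyond $x_{k+1}$ it is the extension of that function given by Lemma \ref{slow}. By that lemma and \eqref{JPhi}, its norm is at most
\[
k^C|\Delta(\lambda)|\max_{[x_k,x_{k+1}]}|e^S|\le k^C|\Delta(\lambda)|\exp\big(-k^\rho/\rho+Ck^{\rho-2}\big).
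\]
For $0<\theta\le\pi/(2\rho)$ we have $\cos\rho\theta<\cos^\rho\theta$, and $\Sigma$ keeps a positive angle with the negative axis. Hence \eqref{defU} and Lemma \ref{sector}(i) give $\log|\Delta|\le(1/\rho-c)k^\rho$ on the segment, for large $k$. Since $|\mathcal E|\le e^{Ck^{\rho'}}$ there, the second integral has norm at most $Ce^{-ck^\rho}$.

Thus $\sum_k\|G_{k+1}-G_k\|_{X^*}<+\infty$, and $g_n\in X^*$.
\end{proof}

\subsection{Expansion of solutions}
\begin{proof}[Proof of Theorem \ref{T3}]
Again $\nu\rho<1$ and $\sigma=1/\rho$. We first find circles on which $\Delta$ is not small. We use Hall's lemma \cite[Chapter 12]{Du}. It says that the harmonic measure at $x+iy$ of a finite union $\mathcal K$ of radial segments in the right half-plane is at least $2/3$ of the harmonic measure at $x-i|y|$ of the boundary set $\{i|\zeta|;\ \zeta\in\mathcal K\}$. Let $U\ge0$ be superharmonic and $|\arg\Lambda_0|\le\pi/4$. By the lemma, the radii $t\in[|\Lambda_0|,2|\Lambda_0|]$ for which $U>MU(\Lambda_0)$ somewhere on the open semicircle $|\Lambda|=t$ form a set of length at most $C|\Lambda_0|/M$.

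Apply this to the function \eqref{defU}, with $\Lambda_0=\Lambda_k$. Apply it also in the two sectors of opening $\pi/\rho$ adjacent to the critical one. After mapping such a sector onto the half-plane by a rotation and the power $\rho$, we use the function $K\Re(1+\Lambda)^\nu-\log|\Delta|$ and the point $\Lambda_0=|\Lambda_k|$. By Lemma \ref{sector}, this function is nonnegative and is $O(|\Lambda_k|^\nu)$ at $\Lambda_0$. For a large constant $M$, some radius is good for all three sectors. Using continuity on the rays, and Lemma \ref{sector}(ii) elsewhere, we obtain $R_k\to\infty$ with
\begin{equation}\label{circ}
\log|\Delta(\lambda)|\ge H(\lambda)-CR_k^{\nu\rho}\qquad(|\lambda|=R_k).
\end{equation}

Now take $g=x^p$ in \eqref{E}. The solution vanishing at $0$ satisfies \eqref{scale} with an extra factor $t^{p+1}$ on the right. So $\Delta_v$ satisfies \eqref{rot} with an extra factor $\kappa^{-(p+1)/(\gamma+1)}$. By \eqref{U}, the upper estimates proved for $\Delta$ therefore hold for $\Delta_v$. That is, $\log|\Delta_v|\le H+C(1+|\lambda|^{\nu\rho})$, and $\Delta_v$ is polynomially bounded for $|\arg\lambda|\le\theta$, where we fix $\theta\in(\pi/2,\theta_0)$.

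By \eqref{res}, the Laplace transform of $t\mapsto\int x^pV(t)f\,dx$ continues to the meromorphic function
\[
\mathcal M(\lambda)=\int f\,(E(\lambda)\phi_\lambda+v_\lambda)\,dx.
\]
It is bounded for $\Re\lambda\ge\omega$, and $|\mathcal M|\le C(1+|E|)$ for $\Re\lambda\le\omega$. By Lemma \ref{sector}(ii), $\mathcal M$ is holomorphic and polynomially bounded in $\{|\arg\lambda|\le\theta,\ |\lambda|\ge R_0\}$ for large $R_0$. Let $\mathcal C$ be the boundary of this region. For $t>0$,
\[
\int x^pV(t)f\,dx=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}\mathcal M(\lambda)\,d\lambda.
\]
To see this, invert the Laplace transform $\lambda^{-n}\mathcal M(\lambda)$ for large $n$, deform the vertical line into $\mathcal C$, and differentiate $n$ times in $t$.

On the arcs $|\lambda|=R_k$, $|\arg\lambda|\ge\theta$, estimate \eqref{circ} gives
\[
|e^{\lambda t}\mathcal M(\lambda)|\le C\exp(-ctR_k+CR_k^{\nu\rho}),
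\]
so the integrals over these arcs tend to $0$. The residue of $e^{\lambda t}\mathcal M$ at an eigenvalue $\lambda$ is $\int x^pV(t)\Pi_\lambda f\,dx$. The residue theorem ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
By Lemma \ref{crude}, $\widehat f(\lambda)=\int f\phi_\lambda\,dx$ is entire of exponential type. Suppose that $\widehat f\equiv0$. Then $\int fh_\lambda=\int fv_\lambda$ for every $g$, by \eqref{res}. This is a bounded entire function of $\lambda$ that tends to $0$ at $+\infty$, so it vanishes. Thus $(\lambda-A)^{-1}f=0$, contrary to $f\ne0$. By Jensen's formula, $\widehat f$ therefore has $O(R)$ zeros in $\{|\lambda|\le R\}$. By Proposition \ref{spec}, $\Pi_\lambda f=0$ means that $\widehat f$ vanishes at $\lambda$ to order at least the multiplicity of $\lambda$.
\end{proof}

\appendix
\section{Examples of fragmentation kernels}\label{App}
\emph{Cell division.} For $\wp=\delta_\theta+\delta_{1-\theta}$, and for any kernel satisfying \eqref{kernel} that vanishes near $0$, we have $\underline p=-\infty$. So \eqref{Weyl} holds for all $\beta$ and $\gamma$. For instance, equal mitosis with $r=1$ and $a=x^2$ gives $N(R)\sim\frac2{3\pi}R^{3/2}$, with rays $\arg\lambda=\pm2\pi/3$ and complete root vectors.

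\emph{The TCP process.} The proofs use only \eqref{pstar}, so they cover $p_*=0$. For the generator $f\mapsto f'(x)+x(f(x/2)-f(x))$ we get $N(R)\sim R^2/(2\pi)$, with rays $\arg\lambda=\pm3\pi/4$.

\emph{Power-law kernels.} For $\wp=(\mu+2)z^\mu dz$ with $\mu>-1$, condition \eqref{NR} says that $(\mu+2)/\gamma$ is not an integer.

\emph{A resonant family.} Let $r=1$, $a=x$ and $\wp=m\,dz$ with $m\ge1$, so that $p_*=m-1$ and $\underline p=-1$. Condition \eqref{NR} fails exactly when $m$ is an integer. The primitive $Y=\int_0^x\phi_\lambda$ solves
\[
Y''=(\lambda+x)Y'-mY.
\]
Another solution is $Z(\lambda+x)$, where $Z(y)=e^{y^2/4}D_m(y)\sim y^m$ and $D_m$ is the parabolic cylinder function. Their Wronskian is
\[
Y'(x)Z(\lambda+x)-Y(x)Z'(\lambda+x)=Z(\lambda)e^{\lambda x+x^2/2}.
\]
So $\phi_\lambda$ has polynomial growth if and only if $D_m(\lambda)=0$. For an integer $m$, $Z$ is a Hermite polynomial and the spectrum is finite. In this family, therefore, \eqref{NR} is necessary and sufficient for \eqref{Weyl}. The mass-conserving case $m=2$ is the linear part of the prion model studied in \cite{EPW}. There $Z(y)=y^2-1$, and the only eigenvalues are $\pm1$.

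\end{document}
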